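\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\B}[2]{\mathcal{M}^{0}(#1,#2,#2;I_{#2})}

\begin{document}

\title[Minimal non-nilpotent semigroups: a short proof]{A short proof of the description of finite minimal non-nilpotent semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jespers and Shahzamanian showed that a finite semigroup which is minimal for not being Malcev nilpotent is a Schmidt group or belongs to one of five explicit types. We prove their theorem by a short, self-contained argument that needs no analysis of orbits.
\end{abstract}

\maketitle

\section{Introduction}

Schmidt \cite{Schmidt} determined the structure of the finite non-nilpotent groups whose proper subgroups are all nilpotent. These are now known as \emph{Schmidt groups}.

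The same problem can be posed for semigroups. Given elements $x,y$ of a semigroup $S$ and $z_1,z_2,\ldots\in S^1$, put
$$\lambda_0=x,\quad \rho_0=y,\quad \lambda_{i+1}=\lambda_i z_{i+1}\rho_i,\quad \rho_{i+1}=\rho_i z_{i+1}\lambda_i .$$
One calls $S$ \emph{nilpotent} if, for some $m\geq 1$, the equality $\lambda_m=\rho_m$ holds for all choices of these elements. By the theorem of Malcev \cite{Malcev} and of Neumann and Taylor \cite{NT}, a group is nilpotent in this sense exactly when it is nilpotent in the usual one. Nilpotency passes to subsemigroups and to homomorphic images. A non-nilpotent semigroup $S$ is \emph{minimal non-nilpotent} if its proper subsemigroups, and its Rees factors $S/I$ with $\abs{I}>1$, are nilpotent.

In \cite[Theorem 4.1]{JS}, Jespers and Shahzamanian proved that a finite minimal non-nilpotent semigroup is a Schmidt group or is of one of five types $U_1,\ldots,U_5$. The first two are the right and left zero semigroups of order two. The other three have a completely $0$-simple inverse ideal, on whose $\mathcal R$-classes the semigroup acts by partial injections. Most of their proof is a case analysis of the orbits of this action. The aim of this paper is to prove the whole theorem (Theorem~\ref{main}) without that analysis.

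We keep the action and the notation of \cite{JS}. The obstruction to nilpotency is a pair $(v,w)$ of elements that map two points onto the same two points in opposite orders; we call it a \emph{crossing}. This configuration occurs in the proof of \cite[Lemma 2.3]{JS}, and Almeida, Kufleitner and Shahzamanian state it as a criterion in \cite[Lemma 3.6]{AKS}. The closest later argument known to us is that of Almeida and Shahzamanian \cite[Lemma 5.3]{AS}. They treat a crossing on three points, in a semigroup that need not be minimal, by examining orbits and choosing a pair with smallest domains.

Our simplification is to exploit that, by minimality, \emph{every} crossing generates $S$ together with two elements of the ideal. Applied to $(v,w)$, this gives the size of the ideal, the generators of its group and the statement about zeros, all from one lemma. Applied to $(v^2,vw)$, when that pair is a crossing too, it forces $v$ to permute its domain, and a transposition appears. The pair $(v^2,vw)$ and the passage from a cycle to a transposition both occur in the proof of \cite[Lemma 3.3]{JS}. The new step, Lemma~\ref{key}, is to connect them through minimality.

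Apart from the theorem of Malcev, Neumann and Taylor, we use only the following standard facts \cite[Chapters 2 and 3]{CP}. In a finite semigroup the minimal ideal is completely simple, and a $0$-minimal ideal with nonzero square is completely $0$-simple. If no two distinct idempotents of a finite completely simple or completely $0$-simple semigroup are $\mathcal R$- or $\mathcal L$-related, then it is, respectively, a group or a semigroup $\B{G}{n}$ over a group $G$. The latter consists of a zero $\theta$ and the triples $(g;i,j)$ with $g\in G$ and $1\leq i,j\leq n$. The product $(g;i,j)(h;k,l)$ is $(gh;i,l)$ if $j=k$, and $\theta$ otherwise.

Section 2 produces the ideal and a crossing, and Section 3 identifies the types $U_3$, $U_4$ and $U_5$. Section 4 contains the theorem, followed by a correction to an example of \cite{JS}. References to \cite{JS} are to its arXiv version.

\section{Structure of minimal non-nilpotent semigroups}

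Call a pair $(x,y)$ of distinct elements of $S$ \emph{recurrent} if $(\lambda_m,\rho_m)=(x,y)$ for some $m\geq1$ and some $z_1,\ldots,z_m\in S^1$. We then extend $z_1,\ldots,z_m$ to a sequence of period $m$. The first lemma is \cite[Lemma 2.2]{JSgraph}; we include the proof.

\begin{lem}\label{recurrent}
A finite semigroup $S$ is non-nilpotent if and only if it has a recurrent pair.
\end{lem}

\begin{proof}
If $\lambda_i=\rho_i$, then the two sequences agree from $i$ on. This cannot happen for a recurrent pair. Conversely, if $S$ is not nilpotent, then some choice of elements gives $\lambda_i\neq\rho_i$ for $0\leq i\leq\abs{S}^2$. Two of these pairs $(\lambda_i,\rho_i)$ coincide, and so one of them is recurrent.
\end{proof}

Let $U_1$ and $U_2$ be the semigroups consisting of two idempotents $e,f$, with $ef=f$, $fe=e$ in $U_1$ and $ef=e$, $fe=f$ in $U_2$. In both, $(e,f)$ is recurrent.

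\begin{lem}\label{ideal}
Let $S$ be a finite minimal non-nilpotent semigroup other than a Schmidt group, $U_1$ or $U_2$. Then $S$ has an ideal $M=\B{G}{n}$, with $G$ a nilpotent group, that contains every recurrent pair and lies in every ideal with more than one element.
\end{lem}

\begin{proof}
Let $M$ be the intersection of all ideals $I$ with $\abs{I}>1$, and let $(x,y)$ be recurrent. Each $S/I$ is nilpotent, so $x$ and $y$ have the same image in it, that is, $x,y\in I$. Hence $x,y\in M$, and then $x=\lambda_m$ and $y=\rho_m$ lie in $M^2$. So $M$ is the minimal ideal of $S$ or a $0$-minimal ideal with nonzero square.

By minimality, $S$ contains no copy of $U_1$ or $U_2$, and its subgroups are nilpotent. In particular, distinct idempotents of $M$ are neither $\mathcal R$- nor $\mathcal L$-related. Thus $M$ is a nilpotent group or has the stated form. If $M$ were a group, with identity $e$, then replacing each $z_i$ by $ez_i$ would show that $(x,y)$ is recurrent in $M$, which is impossible.
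\end{proof}

\emph{Until the end of Section 3, $S$ and $M$ are as in Lemma~\ref{ideal}.} The zero $\theta$ of $M$ is the zero of $S$. Put $N=\{1,\ldots,n\}$ and $e_i=(1_G;i,i)$.

We recall the maps $\Gamma$ and $\Psi$ of \cite{JS}. For $s\in S^1$ and $i\in N$, the element $se_i=se_ie_i$ of $M$ is either $\theta$ or a triple $(g;j,i)$. In the second case put $\Gamma(s)(i)=j$ and $\Psi(s)(i)=g$. In the first case, and also for $i=\theta$, let both values be $\theta$. We write $s(i)$ for $\Gamma(s)(i)$, and say that $s$ is \emph{defined at} $i$ if $s(i)\neq\theta$. For instance, $(g;i,j)$ is defined only at $j$, and sends it to $i$.

If $se_i=(g;j,i)$, then $e_js\in M$ and $(e_js)e_i=(g;j,i)$. Hence
\begin{equation}\label{both}
se_i=e_js=(g;j,i).
\end{equation}
So $j$ determines $i$, and $s$ is injective on the set of points where it is defined. Multiplication in $M$ gives
\begin{equation}\label{cocycle}
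(st)(i)=s(t(i)),\qquad \Psi(st)(i)=\Psi(s)(t(i))\,\Psi(t)(i),
\end{equation}
\begin{equation}\label{sandwich}
(g;i,j)\,s\,(h;k,l)=
\begin{cases}
(g\,\Psi(s)(k)\,h;\,i,l)&\text{if } s(k)=j,\\
\theta&\text{otherwise.}
\end{cases}
\end{equation}
Thus $\Gamma$ is a homomorphism from $S$ to the full transformation semigroup $\mathcal T_{N\cup\{\theta\}}$. The constant map with value $\theta$ is again written $\theta$. Its preimage is an ideal that does not contain $M$, so Lemma~\ref{ideal} yields
\begin{equation}\label{kernel}
\Gamma^{-1}(\theta)=\{\theta\}.
\end{equation}

A pair $(v,w)$ of elements of $S$ is a \emph{crossing from $\{a,b\}$ to $\{c,d\}$}, where $a,b,c,d\in N$ and $a\neq b$, if
\begin{equation}\label{cross}
v(a)=c,\quad v(b)=d,\qquad w(a)=d,\quad w(b)=c .
\end{equation}
By injectivity, $c\neq d$. An element $u$ is a \emph{swap} if it interchanges two distinct points $a,b\in N$. In that case $(u^2,u)$ is a crossing from $\{a,b\}$ to itself. Conversely, if \eqref{cross} holds with $\{a,b\}=\{c,d\}$, then $v$ or $w$ is a swap.

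\begin{lem}\label{exists}
The semigroup $S$ has a crossing.
\end{lem}

\begin{proof}
Take a recurrent pair $(x,y)$. All $\lambda_i$ and $\rho_i$ are nonzero elements of $M$. Write $x=(g;a,c)$ and $y=(h;b,d)$. By \eqref{sandwich}, $z_1(a)=d$ and $z_1(b)=c$, and $\lambda_1,\rho_1$ have the forms $(*;a,d)$, $(*;b,c)$. A second application of \eqref{sandwich} gives $z_2(a)=c$ and $z_2(b)=d$.

Suppose $a=b$. Then $c=d$, and all $\lambda_i,\rho_i$ have the form $(*;a,c)$. By \eqref{sandwich}, their group entries obey the same recursion, with $\Psi(z_i)(a)$ in place of $z_i$. So $(g,h)$ is recurrent in the nilpotent group $G$, which is impossible.

Hence $a\neq b$, and $v=z_2$, $w=z_1$ satisfy \eqref{cross}. If both lie in $S$, they form a crossing. If one is the adjoined identity, then the other is a swap $u\in S$, and $(u^2,u)$ is a crossing.
\end{proof}

\begin{lem}\label{generate}
Let $(v,w)$ be any crossing, with $a,b,c,d$ as in \eqref{cross}. Then $\Gamma(S)$ is not nilpotent, and
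$$S=\gen{(g;a,c),\,(h;b,d),\,v,\,w}\quad\text{for all } g,h\in G.$$
Moreover, the following hold.
\begin{enumerate}
\item $S=M\cup\gen{v,w}$ and $v,w\notin M$.
\item $G$ is generated by the values of $\Psi(v)$ and $\Psi(w)$ other than $\theta$.
\item If $a,b\in X\subseteq N$ and both $v$ and $w$ map $X$ into $X\cup\{\theta\}$, then $X=N$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $x=(g;a,c)$, $y=(h;b,d)$ and $(z_1,z_2,\ldots)=(w,v,w,v,\ldots)$. By \eqref{sandwich}, the pair $(\lambda_i,\rho_i)$ has the form $((*;a,c),(*;b,d))$ for even $i$, and $((*;a,d),(*;b,c))$ for odd $i$. Hence $\Gamma(\lambda_i)\neq\Gamma(\rho_i)$ for all $i$. So neither $\Gamma(S)$ nor $\gen{x,y,v,w}$ is nilpotent, and the latter equals $S$ by minimality. This also gives (1), as no element of $M$ is defined at two points.

For (2) and (3), take $g=h=1_G$. Let $H$ be the subgroup generated by the values in (2). By \eqref{cocycle}, the elements $s$ for which $\Psi(s)$ has all its values in $H\cup\{\theta\}$ form a subsemigroup. It contains the four generators, hence $(k;1,1)$ for every $k\in G$. So $H=G$.

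Likewise, the elements that map $X$ into $X\cup\{\theta\}$ form a subsemigroup containing the four generators. It therefore contains $(1_G;j,a)$, which sends $a$ to $j$, for every $j\in N$. So $X=N$.
\end{proof}

\section{The three remaining types}

The types are those of \cite[Lemmas 3.1 and 3.3]{JS}, and we recall each one in the statement where it arises. We freely renumber the points of $N$. In the first lemma, the use of odd powers of $u$ is taken from \cite{JS}.

\begin{lem}\label{typethree}
If $S$ contains a swap $u$, then $S$ is of \emph{type $U_3$}. That is, $S$ is the disjoint union of $\B{G}{2}$ and $\gen{u}$, and
\begin{enumerate}
\item $\gen{u}$ is a cyclic group of order $2^k$, with $k\geq1$;
\item $u^{2^k}$ is the identity of $S$;
\item $u$ interchanges the points $1$ and $2$, and $u^{2^k}$ fixes them;
\item $G=\gen{\Psi(u)(1),\Psi(u)(2)}$;
\item $(\Psi(u)(1)\,\Psi(u)(2))^{2^{k-1}}=1_G$.
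\end{enumerate}
Also, $u$ and any nonzero element of $M$ generate $S$.
\end{lem}

\begin{proof}
Let $u$ interchange $1$ and $2$, and apply Lemma~\ref{generate} to $(u^2,u)$, with $X=\{1,2\}$. We get $n=2$, $S=M\cup\gen{u}$ and, in view of \eqref{cocycle}, property (4). The union is disjoint because every power of $u$ is defined at both points.

For odd $j$, the element $u^j$ is a swap too, so $S=M\cup\gen{u^j}$ and $u\in\gen{u^j}$. The case $j=3$ shows that $\gen{u}$ is a group. Its order is even, say $2^kj$ with $j$ odd, and $u\in\gen{u^j}$ forces $j=1$. This proves (1) and (3).

The idempotent $e=u^{2^k}$ fixes each $i\in N$, so $\Psi(e)(i)$ is an idempotent of $G$ and equals $1_G$. By \eqref{both}, $ee_i=e_ie=e_i$, which gives (2). By \eqref{cocycle}, the left side of (5) is $\Psi(e)(2)$, which gives (5).

Finally, multiplying a nonzero element of $M$ by powers of $u$ on both sides produces elements $(*;1,1)$ and $(*;2,2)$. By Lemma~\ref{generate}, these and $u$ generate $S$.
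\end{proof}

The next lemma replaces the analysis of orbits.

\begin{lem}\label{key}
Suppose $S$ contains no swap, and let $(v,w)$ be a crossing from $\{a,b\}$ to $\{c,d\}$. Then neither $v$ nor $w$ is defined at both $c$ and $d$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $v$. Suppose $v$ is defined at $c$ and $d$. Then $(v^2,vw)$ is a crossing from $\{a,b\}$ to $\{v(c),v(d)\}$, so $v,w\in\gen{v^2,vw}$ by Lemma~\ref{generate}(1). In particular $w\in vS$. Hence $vw\in v^2S$, and therefore $v\in v^2S^1$.

Regard $v$ as a bijection $D\to R$ between subsets of $N$. As $v\in v^2S^1$, we have $R\subseteq v(R\cap D)$. Counting gives $R\subseteq D$, and so $R=D$. Thus $v$ permutes $D$, and $v^{k+1}$ fixes $D$ pointwise for some $k\geq1$. Now
$$v^kw(a)=v^k(d)=v^{k+1}(b)=b,\qquad v^kw(b)=v^k(c)=v^{k+1}(a)=a .$$
So $v^kw$ is a swap, a contradiction.
\end{proof}

\begin{lem}\label{typefourfive}
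If $S$ contains no swap, then one of the following holds.
\begin{enumerate}
\item $S$ is of \emph{type $U_4$}. That is, $S=\B{G}{3}\cup\gen{x_1,x_2}$, where
$$\Gamma(x_1)\colon 2\mapsto1\mapsto3\mapsto\theta,\qquad \Gamma(x_2)\colon 1\mapsto1,\ \ 2\mapsto3\mapsto\theta,$$
$$x_2x_1^2=x_1^2x_2=x_1^3=x_2x_1x_2=\theta,$$
$$G=\gen{\Psi(x_1)(1),\Psi(x_1)(2),\Psi(x_2)(1),\Psi(x_2)(2)}.$$
\item $S$ is of \emph{type $U_5$}. That is, $S=\B{G}{n}\cup\gen{v_1,v_2}$, where
$$v_1(k_1)=k_2,\quad v_1(k_3)=k_4,\qquad v_2(k_1)=k_4,\quad v_2(k_3)=k_2$$
for four distinct points $k_1,\ldots,k_4$; the values of $\Psi(v_1)$ and $\Psi(v_2)$ other than $\theta$ generate $G$; and there are no distinct points $o_1,o_2,o_3$ and elements $y,z\in S$ with
$$y(o_2)=o_1,\quad y(o_1)=o_3,\qquad z(o_2)=o_3,\quad z(o_1)=o_1 .$$
\end{enumerate}
For all $g,h\in G$, we have $S=\gen{(g;1,1),(h;2,3),x_1,x_2}$ in case (1), and $S=\gen{(g;k_1,k_4),(h;k_3,k_2),v_1,v_2}$ in case (2).
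\end{lem}

In \cite{JS}, the last condition of type $U_5$ excludes only certain such pairs $y,z$, so the version above implies the one there.

\begin{proof}
Suppose first that some crossing has $\{a,b\}\cap\{c,d\}\neq\emptyset$. The two sets differ because there is no swap, so we may take $\{a,b\}=\{1,2\}$ and $\{c,d\}=\{1,3\}$. Let $x_2$ be the member of the crossing that fixes $1$, and let $x_1$ be the other. Both are defined at $1$, so both send $3$ to $\theta$ by Lemma~\ref{key}. Lemma~\ref{generate}(3), with $X=\{1,2,3\}$, now gives $n=3$. Hence $\Gamma(x_1)$ and $\Gamma(x_2)$ are as stated. The four listed products are defined nowhere, so they equal $\theta$ by \eqref{kernel}. The rest is Lemma~\ref{generate} for $(v,w)=(x_2,x_1)$.

Otherwise $a,b,c,d$ are distinct for every crossing. This rules out the pairs $y,z$ in (2), since they would be crossings from $\{o_1,o_2\}$ to $\{o_1,o_3\}$. Take a crossing $(v,w)$ from Lemma~\ref{exists}, and put $(v_1,v_2)=(w,v)$ and $(k_1,k_2,k_3,k_4)=(a,d,b,c)$. Again Lemma~\ref{generate} gives the rest.
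\end{proof}

\section{The main theorem and an example}

\begin{thm}[Jespers and Shahzamanian]\label{main}
A finite minimal non-nilpotent semigroup $S$ is a Schmidt group or is of type $U_1$, $U_2$, $U_3$, $U_4$ or $U_5$. In the last three cases, $S$ is generated by four elements, and $S=M\cup T$ for an ideal $M=\B{G}{n}$ with $G$ a nilpotent group and a two-generated subsemigroup $T$. In these cases there is also a representation $\Gamma\colon S\to\mathcal T_{\{1,\ldots,n\}\cup\{\theta\}}$ such that
\begin{enumerate}
\item $\Gamma(s)(\theta)=\theta$ for all $s\in S$;
\item each $\Gamma(s)$ is injective on $\{1,\ldots,n\}\setminus\Gamma(s)^{-1}(\theta)$;
\item $\abs{\Gamma^{-1}(\theta)}=1$;
\item if $T$ has a zero $\theta_T$, then $\theta_T=\theta$;
\item $\Gamma(S)$ is minimal non-nilpotent.
\end{enumerate}
\end{thm}

\begin{proof}
The list of types follows from Lemmas~\ref{ideal}, \ref{typethree} and \ref{typefourfive}. In the last three cases, let $T=\gen{v,w}$, where $(v,w)$ is the crossing $(u^2,u)$, $(x_2,x_1)$ or $(v_2,v_1)$, respectively. Lemma~\ref{generate} gives the four generators and $S=M\cup T$. Properties (1)--(3) hold by the definition of $\Gamma$, \eqref{both} and \eqref{kernel}.

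For (4), let $X=\{i\in N\mid\theta_T(i)=\theta\}$. As $\theta_Tv=\theta_Tw=\theta_T$, the relations \eqref{cross} show that $\theta_T$ takes the same value at $a$, $b$, $c$ and $d$. By injectivity this value is $\theta$, so $a,b\in X$. The same two equalities show that $v$ and $w$ map $X$ into $X\cup\{\theta\}$. Hence $X=N$ by Lemma~\ref{generate}(3), and $\theta_T=\theta$ by \eqref{kernel}.

For (5), recall from Lemma~\ref{generate} that $\Gamma(S)$ is not nilpotent. A proper subsemigroup of $\Gamma(S)$ is the image of a proper subsemigroup of $S$. If $J$ is an ideal of $\Gamma(S)$ with $\abs{J}>1$, then $\Gamma(S)/J$ is an image of $S/\Gamma^{-1}(J)$, and $\abs{\Gamma^{-1}(J)}>1$. So all these semigroups are nilpotent.
\end{proof}

The following example is not needed for the theorem. We include it because Lemma~\ref{generate}(3) conflicts with the last example of \cite{JS}.

\medskip
\noindent\emph{Minimal non-nilpotent semigroups of type $U_5$ for every $n\geq5$.}
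Consider the partial injections of $N$ given by
$$v\colon 2\mapsto1,\ \ i\mapsto i-1\ \ (4\leq i\leq n),\qquad w_0\colon 2\mapsto3,\ \ 4\mapsto1 .$$
In \cite[Section 4]{JS}, a semigroup $Y_n$ generated by $M=\B{\{1\}}{n}$ and two elements acting in this way is asserted to be minimal non-nilpotent. It is not. The elements $(1;i,j)$ with $i\leq4$, together with $\theta$ and $\gen{v,w_0}$, form a subsemigroup that omits $(1;5,1)$. This subsemigroup is non-nilpotent by the computation in Lemma~\ref{generate}, because $(v,w_0)$ is a crossing from $\{2,4\}$ to $\{1,3\}$.

One more arrow repairs the example. Let $w$ extend $w_0$ by $3\mapsto n$. Identify $M$ with the partial injections defined at no more than one point, and let $S=M\cup\gen{v,w}$, under composition. As before, $S$ is not nilpotent. Since $vw,w^2\in M$, every element of $S^1\setminus M$ is $v^k$ or $wv^k$ with $k\geq0$. As $v^n=\theta$, all long products in $S/M$ are zero, so $S/M$ is nilpotent. Every nonzero ideal contains $M$, so all Rees factors by such ideals are nilpotent.

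Let $Y$ be a non-nilpotent subsemigroup. Its recurrent pairs lie in $M$. The proof of Lemma~\ref{exists} therefore gives distinct $z_1,z_2\in Y^1\setminus M$ satisfying \eqref{cross}, and shows that $Y$ contains $(1;i,j)$ for all $i\in\{a,b\}$ and $j\in\{c,d\}$. In $S^1\setminus M$ only the identity is defined at $1$, so $a,b\neq1$. On $\{3,\ldots,n\}$, each $v^k$ is increasing and omits the value $1$, while $wv^k$ consists of the arrows $k+3\mapsto n$ and $k+4\mapsto1$. No two of these maps satisfy \eqref{cross} there, so $2\in\{a,b\}$.

The only elements of $S^1\setminus M$ defined at $2$ are the identity, $v$ and $w$, and $2$ is not a value of $v$ or $w$. Hence $\{z_1,z_2\}=\{v,w\}$ and $\{c,d\}=\{1,3\}$. So $Y$ contains $v$, $w$ and $(1;2,1)$. The path $2\mapsto3\mapsto n\mapsto\cdots\mapsto4\mapsto1$ uses only arrows of $v$ and $w$ and visits every point. Thus multiplying $(1;2,1)$ on both sides by words in $v$ and $w$ yields all of $M$, and $Y=S$. So $S$ is minimal non-nilpotent, and it is of type $U_5$ because $n>3$.

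\end{document}
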